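\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\def\E{\epsilon}
\def\M{\mu}
\def\K{\kappa}
\def\w{\omega}
\def\db{\bar\delta}
\def\Im{{\rm Im}\,}
\def\Re{{\rm Re}\,}
\def\sn{{\rm sn}}

\begin{document}

\title{The exact bandwidth of chiral nihility}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
No passive medium can keep $\E=\M=0$ and a constant chirality parameter $\K_0$ over a frequency band. The least possible error is found here in closed form. For a band $[a,b]$, with $\Delta=(b-a)/(b+a)$, the error is at least the root $\delta$ of $\delta\sin\theta=\Delta\,\sn(2K\theta/\pi,\Delta)$, $\cos\theta=\K_0/\delta$. An explicit passive medium attains this value whenever $\delta\le 1/4$. In narrow bands the least error is $\frac12(1+\sqrt{1+\K_0^2})\Delta$, whereas the known sharp bound for the permittivity gives only $\Delta$. The result is derived for general target indices and separate tolerances for the two circular polarizations. The limit for media without absorption in the band is also found. At a transparent nihility point one wave is necessarily backward, and the two group velocities add up to at most the speed of light.
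\end{abstract}

\section{Introduction}

Tretyakov, Nefedov, Sihvola, Maslovski and Simovski \cite{nihility} introduced chiral nihility, a medium with $\E=\M=0$ and $\K\ne0$, and showed that a mixture of helices approaches it at one frequency. Assuming that both group velocities are positive, they concluded that one circularly polarized wave is a backward wave and is refracted negatively. Negative refraction by chirality was developed further in \cite{Pendry,TSJ,Monzon} and observed in \cite{Zhang,Plum}.

Such media are dispersive, so it is natural to ask how well chiral nihility can be maintained over a band $a\le\w\le b$, where $0<a<b$. For a single nonchiral parameter the answer is known. Put
\[
\Delta=\frac{b-a}{b+a}.
\]
Lind-Johansen, Seip and Skaar \cite{LSS} proved that the least uniform deviation of a passive permittivity from a constant $\E_t<1$ is $(1-\E_t)\Delta$. (They state the case $\E_t=-1$; the others follow by scaling.) This is the closest earlier result. Related sum rules, and bounds for lossless bands, are given in \cite{GS,CM}, and general targets have been treated by numerical convex optimization \cite{Ivanenko}. For chiral media, restrictions at a single frequency are known \cite{SM,Welters}; see also the review \cite{MM}. We know of no determination of the finite-band limit when the chirality is prescribed together with $\E$ and $\M$.

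In this paper we find that limit. The difficulty is that the indices of the two polarizations are values of one analytic function, at positive and at negative frequencies. The change of variable $\w\to\w^2$, which reduces the nonchiral problem to one interval, is therefore not available.

With time dependence $\exp(-i\w t)$ the constitutive relations are
\begin{equation}
\begin{pmatrix}c\eta_0{\bf D}\\ c{\bf B}\end{pmatrix}
={\sf M}\begin{pmatrix}{\bf E}\\ \eta_0{\bf H}\end{pmatrix},\qquad
{\sf M}=\begin{pmatrix}\E& i\K\\ -i\K&\M\end{pmatrix},
\end{equation}
and the refractive indices are $n_\pm=\sqrt{\E\M}\pm\K$. We call the medium {\it passive} if ${\sf M}$ is analytic for $\Im\w>0$ and
\begin{equation}\label{passive}
\frac{\w{\sf M}-(\w{\sf M})^\dagger}{2i}\ge0,\qquad
{\sf M}(-\w^*)={\sf M}(\w)^*,\qquad
\lim_{y\to\infty}{\sf M}(iy)={\sf I}.
\end{equation}
We also assume that ${\sf M}$ is continuous up to the segment $[a,b]$.

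The design goal is
\begin{equation}\label{goal}
|n_\pm(\w)-\nu_\pm|\le\delta_\pm\quad(a\le\w\le b),\qquad \nu_\pm=n_0\pm\K_0,
\end{equation}
with real $n_0$, $\K_0\ge0$ and $\delta_\pm>0$. Chiral nihility is the case $n_0=0$. Let $K(k)$ be the complete elliptic integral of modulus $k$, and let $K'(k)=K(\sqrt{1-k^2})$. Define
\begin{equation}
L=\frac{\pi K'(\Delta)}{2K(\Delta)},\qquad
x=\frac{4\K_0^2-(\delta_+-\delta_-)^2}{4\delta_+\delta_-},
\end{equation}
\begin{equation}\label{Pi}
\Pi(x)=\prod_{j=1}^\infty\frac{1-x/\cosh^2[(2j-1)L]}{1-x/\cosh^2(2jL)}.
\end{equation}
Jacobi's product for the elliptic sine \cite{Akhiezer} says that
\begin{equation}\label{sn}
\Pi(\cos^2\theta)=\frac{\sin\theta}{\sn(2K(\Delta)\theta/\pi,\Delta)}.
\end{equation}
Our results are the following.

\medskip\noindent
{\bf (A)} {\it If $-\sinh^2L<x<\cosh^22L$, every passive medium satisfying (\ref{goal}) obeys
\begin{equation}\label{main}
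\Delta\left(\frac{1-\nu_+}{\delta_+}+\frac{1-\nu_-}{\delta_-}\right)\le2\,\Pi(x).
\end{equation}
Conversely, let $0\le x<\cosh^2L$ and $\delta_\pm\le(1-n_0)/4$. If (\ref{main}) holds, there is a passive medium with $\E=\M$ that satisfies (\ref{goal}). In the case of equality the functions $n_\pm$ are unique.}

\medskip\noindent
{\bf (B)} {\it Every passive medium that satisfies (\ref{goal}) and has real $n_\pm$ in the band obeys
\begin{equation}\label{maintr}
\Delta\left(\frac{1-\nu_+}{\delta_+}+\frac{1-\nu_-}{\delta_-}\right)\le1+\Delta^2(1-x).
\end{equation}
If $\delta_+=\delta_-\le(1-n_0)/3$ and equality holds, such a medium exists.}

\medskip
The optimal media are constructed in Section~2, and the inequalities are proved in Section~3. Sections~4 and 5 describe the consequences for waves. Throughout we write
\[
\beta=1-n_0,\qquad \db=\tfrac12(\delta_++\delta_-),\qquad d=\tfrac12(\delta_+-\delta_-),\qquad p=\delta_+\delta_-,
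\]
so that $p=\db^2-d^2$ and $px=\K_0^2-d^2$.

\section{Model of the optimal material parameters}

A Herglotz function is an analytic function with nonnegative imaginary part in the upper half-plane. Suppose that $\w n(\w)$ is such a function and that $n(iy)\to1$. Put
\begin{equation}\label{medium}
n_+(\w)=n(\w),\quad n_-(\w)=n(-\w^*)^*,\quad
\E=\M=\frac{n_++n_-}2,\quad \K=\frac{n_+-n_-}2.
\end{equation}
Then ${\sf M}$ has the eigenvalues $n_\pm$, with the fixed orthogonal eigenvectors $(1,\mp i)$, so the medium is passive. It is thus enough to construct one scalar function $n$ that is close to $\nu_+$ on $[a,b]$ and to $\nu_-$ on $[-b,-a]$.

\paragraph{Two auxiliary functions.}
By Landen's transformation, $L=\pi K(a/b)/K'(a/b)$. Hence
\begin{equation}\label{map}
\w=a\,\sn\!\left(K'(a/b)\,z/\pi,\;a/b\right)
\end{equation}
maps the rectangle $|\Re z|\le L$, $0\le\Im z\le\pi$ onto the closed upper half-plane \cite{Akhiezer}. The right and left sides go to $[a,b]$ and $[-b,-a]$, the bottom goes to $[-a,a]$, and the top goes to the rest of the real axis. The point $z=0$ goes to $\w=0$. Near $z=i\pi$ we have $\w\sim\Omega/(z-i\pi)$, with $\Omega=\pi b/K'(a/b)>0$.

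Let $-\sinh^2L<x<\cosh^22L$. For $m=\pm\frac12,\pm\frac32,\dots$ define
\begin{equation}
f_m=\frac{\K_0+d\cosh2mL-\db\sinh2mL}{p\,(\sinh^22mL+x)},
\end{equation}
\begin{equation}
g_m^+=\K_0f_m-\delta_+e^{-2mL}f_{-m},\qquad
g_m^-=-\K_0f_m-\delta_-e^{2mL}f_{-m}.
\end{equation}
Substitution gives
\begin{equation}\label{jump}
g_m^+-g_m^-=2\K_0f_m+2(\db\sinh2mL-d\cosh2mL)f_{-m}=2.
\end{equation}
Now put
\begin{equation}
f(z)=\sum_mf_me^{mz},\qquad
g(z)=\frac1{\sinh(z/2)}+\sum_{m>0}g_m^+e^{mz}+\sum_{m<0}g_m^-e^{mz}.
\end{equation}
All the coefficients in these sums are $O(e^{-2|m|L})$, so the series converge for $|\Re z|<2L$. Both functions are real on the bottom of the rectangle and imaginary on the top, and both change sign under $z\to z+2\pi i$.

The function $1/\sinh(z/2)$ equals $2\sum_{m<0}e^{mz}$ for $\Re z>0$ and $-2\sum_{m>0}e^{mz}$ for $\Re z<0$. By (\ref{jump}), therefore, $g=\sum_mg_m^\pm e^{mz}$ for $\pm\Re z>0$. Since $z^*=\pm2L-z$ on the two sides, we obtain the key property
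\begin{equation}\label{bc}
g=\pm\K_0f-\delta_\pm f^*\qquad\mbox{on }\ \Re z=\pm L.
\end{equation}
The candidate for the optimal index is
\begin{equation}
n_{\rm opt}=n_0+g/f.
\end{equation}
By (\ref{bc}), $|n_{\rm opt}-\nu_\pm|=\delta_\pm$ on the two sides, wherever $f\ne0$.

\paragraph{The high-frequency limit.}
Write $X_j=(2j+1)L$, $C_j=\cosh X_j$ and $S_j=\sinh X_j$. Pairing the terms with $m=\pm(j+\frac12)$ gives
\begin{equation}\label{fpi}
f(i\pi)=-\frac{2i\db}p\,U,\qquad g(i\pi)=-2i\left(V-\frac{\K_0d}p\,U\right),
\end{equation}
where
\[
U=\sum_{j\ge0}\frac{(-1)^jS_j}{S_j^2+x},\qquad
V=\frac12+\sum_{j\ge0}(-1)^j\left(\frac{C_jS_j}{S_j^2+x}-1\right).
\]
To sum these series, put $x=\cosh^2\lambda$. Then $S_j^2+x=\cosh(X_j-\lambda)\cosh(X_j+\lambda)$, and
\begin{align*}
P(\lambda)&\equiv2U\sinh\lambda=\sum_{j=-\infty}^\infty\frac{(-1)^j}{\cosh(\lambda-X_j)},\\
Q(\lambda)&\equiv2V=1+\sum_{j\ge0}(-1)^j\left[\tanh(X_j-\lambda)+\tanh(X_j+\lambda)-2\right].
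\end{align*}
A shift of the summation index shows that $P$ and $Q$ change sign under $\lambda\to\lambda+2L$. Under $\lambda\to\lambda+i\pi$, $P$ changes sign and $Q$ does not. In a cell of the lattice $2L\mathbb Z+i\pi\mathbb Z$ each function has one simple pole, at $L+i\pi/2$, and hence one zero. The zero of the odd function $P$ is at $0$, and the zero of the even function $Q$ is at $L$.

It follows that $Q/P$ has the same zeros, poles and periods as the function $1/\sn(2iK(\Delta)\lambda/\pi,\Delta)$. At $\lambda=L+i\pi/2$ the ratio $Q/P$ equals $-i$ and the elliptic sine equals $-1/\Delta$. This fixes the constant of proportionality, and (\ref{sn}) with $\theta=i\lambda$ gives $V/U=\Pi(x)/\Delta$. Moreover, $U$ vanishes only at $x=\cosh^22jL$ with $j\ge1$. In our range of $x$ we therefore have $f(i\pi)\ne0$, and
\begin{equation}\label{betastar}
\beta_*\equiv\frac{g(i\pi)}{f(i\pi)}=\frac1{\db}\left(\frac{p\,\Pi(x)}\Delta-\K_0d\right).
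\end{equation}
Inequality (\ref{main}) is exactly the statement $\beta\le\beta_*$.

\paragraph{The phase of $f$ in the band.}
Put $\delta=\max\delta_\pm$, and assume now that
\begin{equation}\label{hyp}
0\le x<C_0^2,\qquad \beta_*\ge4\delta.
\end{equation}
Let $A=\delta_-C_0-\K_0$ and $B=\delta_+C_0+\K_0$. Separating real and imaginary parts in the series for $f$ gives
\begin{align}
f(L+iy)&=-\frac2p\left[\Gamma_c(A-\db,\delta_-)+i\Gamma_s(A+\db,\delta_-)\right],\label{fright}\\
f(-L+iy)&=\frac2p\left[\Gamma_c(B-\db,\delta_+)-i\Gamma_s(B+\db,\delta_+)\right].\label{fleft}
\end{align}
Here
\[
\Gamma_c(N,\tau)=\sum_{j\ge0}\frac{N+\tau(C_j-C_0)}{S_j^2+x}\cosh\frac{X_j}2\,\cos\frac{(2j+1)y}2,
\]
and $\Gamma_s$ is the same sum with $\sinh$ and $\sin$ in place of $\cosh$ and $\cos$. We show in three steps that the first term dominates in each of the four sums.

Put $r=e^{-L}$. The classical product $\Delta=4r\prod_{j\ge1}[(1+r^{4j})/(1+r^{4j-2})]^4$ \cite{Akhiezer} gives $\Delta\ge4r/(1+r^2)^4$. Grouping the factors of (\ref{Pi}) in two ways gives
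\begin{equation}\label{Pibounds}
1-\frac x{C_0^2}\le\Pi(x)\le\frac{1-x/C_0^2}{1-x/\cosh^22L}\le1\qquad(0\le x\le C_0^2).
\end{equation}

{\it Step 1: $r<0.13$.} We have $\K_0^2=px+d^2\le\db^2C_0^2$. If $C_0\le4$, then $\K_0\le4\delta\le\beta_*$, and (\ref{betastar}) gives
\[
2\beta_*\min\delta_\pm\le(\beta_*+\K_0)\delta_++(\beta_*-\K_0)\delta_-\le2p/\Delta.
\]
Thus $\Delta\le\delta/\beta_*\le1/4$. But $\Delta$ increases with $r$, and $C_0\le4$ implies $r>1/8$, so $\Delta>0.4$. This contradiction shows that $C_0>4$, and hence $r<0.13$.

{\it Step 2: $A,B\ge(4+13r)\delta$.} For $r<0.13$ we have $2/(\Delta C_0)\le(1+r^2)^3$ and $C_0^2/\cosh^22L\le1.04r^2$. By (\ref{Pibounds}),
\[
2C_0\Pi(x)/\Delta\le(1+5r^2)(C_0^2-x)\le C_0^2-x+2.
\]
Insert this in (\ref{betastar}), and use $A+B=2\db C_0$ and $AB=pC_0^2-2\K_0dC_0-\K_0^2$. The result is $\beta_*(A+B)\le AB+d^2+2p$, whence
\begin{equation}\label{AB}
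4\delta(A+B)\le AB+2\db^2,\qquad (A-4\delta)(B-4\delta)\ge14\delta^2.
\end{equation}
If both factors were negative, then $AB\le(A+B)^2/4<2\delta(A+B)$. The first inequality would then give $2\delta C_0<\db$, which is false. So both factors are positive. Each is less than $A+B\le2\delta C_0$, and therefore each exceeds $7\delta/C_0>13r\delta$.

{\it Step 3: dominance.} In all four sums $N\ge(3+13r)\delta$ and $\tau\le\delta$. For $j\ge1$,
\[
\frac{S_0^2+x}{S_j^2+x}\le\frac{\cosh2L}{S_j^2}\le2(1+2r^4)r^{4j},\qquad C_j-C_0\le\tfrac12r^{-2j-1}.
\]
The ratios $\cosh(X_j/2)/\cosh(X_0/2)$ and $\sinh(X_j/2)/\sinh(X_0/2)$ are at most $r^{-j}/(1-r)$. If $\gamma_j>0$ denotes the $j$th coefficient of any one of the sums, then
\begin{align*}
\sum_{j\ge1}(2j+1)\frac{\gamma_j}{\gamma_0}
&\le\frac{1+2r^4}{1-r}\sum_{j\ge1}(2j+1)\left(2r^{3j}+\frac\delta Nr^{j-1}\right)\\
&\le7r^3+\frac{(1+2r^4)(3-r)}{(1-r)^3(3+13r)}\le7r^3+\frac{3+11r}{3+13r}<1.
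\end{align*}
Since $|\sin(2j+1)u|\le(2j+1)|\sin u|$, and likewise for the cosine, we conclude that $\Gamma_c>0$ for $0\le y<\pi$ and $\Gamma_s>0$ for $0<y\le\pi$.

\paragraph{Passivity of the model.}
As $y$ runs from $0$ to $\pi$, $f(L+iy)$ passes from the negative real axis to the negative imaginary axis through the third quadrant. Likewise $f(-L+iy)$ passes from the positive real axis to the negative imaginary axis through the fourth quadrant. This has two consequences for the function $h_*(\w)=\w g/f$.

First, (\ref{bc}) gives $\Im h_*=\w\delta_\pm\Im(f^2)/|f|^2\ge0$ on both bands.

Second, apply the argument principle on the cylinder $|\Re z|\le L$, with $\Im z$ taken modulo $2\pi$. It shows that $f$ has exactly one zero there. This zero is simple, and it is real because $f(-L)>0>f(L)$. Let $t\in(-a,a)$ be its image under (\ref{map}).

The pole of $g$ at $z=0$ is cancelled by the factor $\w$, and $h_*$ is real on the real axis outside the bands. Reflection and Cauchy's formula therefore give
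\begin{equation}\label{hstar}
h_*(\w)=\beta_*\w+\alpha+\frac{\rho_0}{t-\w}+\frac1\pi\int_{a\le|s|\le b}\frac{\Im h_*(s)}{s-\w}\,ds,
\end{equation}
with real $\alpha$ and $\rho_0$. By (\ref{bc}), $h_*(a)=a(\K_0-\delta_+)$ and $h_*(-a)=a(\K_0+\delta_-)$. Subtracting these two values in (\ref{hstar}), we find
\[
\frac{\rho_0}{a^2-t^2}=\beta_*+\db+\frac1\pi\int_{a\le|s|\le b}\frac{\Im h_*(s)}{s^2-a^2}\,ds>0.
\]
Hence $h_*-\beta_*\w$ is a Herglotz function.

We can now prove the existence part of (A). Its hypotheses and (\ref{main}) imply (\ref{hyp}). If $\beta_*=\beta$, then $\w n_{\rm opt}=\w+(h_*-\beta_*\w)$ is a Herglotz function, $n_{\rm opt}(i\infty)=1$, and (\ref{medium}) is the required medium. If $\beta_*>\beta$, reduce both tolerances by a common factor so close to one that (\ref{hyp}) and $\beta_*>\beta$ still hold. Then take
\[
n=n_{\rm opt}+(\beta_*-\beta)\frac{\w^2}{T^2-\w^2}.
\]
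This gives a passive medium, which satisfies (\ref{goal}) for large $T$.

For $\beta_*=\beta$, let $\rho$ be the positive measure in (\ref{hstar}), including its atom at $t$. The optimal parameters are
\begin{equation}\label{optimal}
\E=\M=1+\int\frac{d\rho(s)}{s^2-\w^2},\qquad
\K=\frac1\w\left(\alpha+\int\frac{s\,d\rho(s)}{s^2-\w^2}\right).
\end{equation}
Apart from a term proportional to $1/\w$ in $\K$, this is a mixture of Lorentz--Condon resonators \cite{Condon}, whose handedness is the sign of $s$. It has one sharp resonance below the band and a continuum of both handednesses inside it. Replacing $\w$ by $\w+i\eta$ under the integral in (\ref{hstar}), and the integral by a Riemann sum, approximates the optimum as closely as desired with finitely many resonances.

\paragraph{The transparent model.}
Let $\delta_\pm=\delta\le\beta/3$, and suppose that equality holds in (\ref{maintr}). Measure frequency in units of $(a+b)/2$, so that $a=1-\Delta$ and $b=1+\Delta$. With $t=\K_0\Delta/\delta$, the equality is equivalent to either of the relations
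\[
a^2-t^2=2\Delta(\beta-\delta)/\delta,\qquad b^2-t^2=2\Delta(\beta+\delta)/\delta.
\]
Thus $0\le t<a$ and $\rho_0\equiv(\beta+\delta)(a^2-t^2)=(\beta-\delta)(b^2-t^2)>0$. The Herglotz function
\begin{equation}\label{single}
\w n(\w)=\w+\K_0+t\beta+\frac{\rho_0}{t-\w}
\end{equation}
gives $n(\pm a)=\nu_\pm-\delta$ and $n(\pm b)=\nu_\pm+\delta$.

It remains to check that $n$ is monotonic on each band. The quantity
\[
\w^2n'(\w)=\frac{\rho_0(2\w-t)}{(\w-t)^2}-\K_0-t\beta
\]
is negative for $\w<0$ and decreases on $[a,b]$. Its value at $b$ is
\[
\frac b{b-t}\left[2b(\beta-\delta)-\frac{2t}{b+t}(\beta+\delta)\right],
\]
which is nonnegative because $b>1$, $t<b$ and $\beta\ge3\delta$. This proves the existence part of (B).

\section{Material parameter restrictions}

Consider now an arbitrary passive medium. Condition (\ref{passive}) gives $\Im(\w\E)\ge0$, $\Im(\w\M)\ge0$ and $\Im(\w\E)\,\Im(\w\M)\ge[\Im(\w\K)]^2$. The passive branch of the index is $\w\sqrt{\E\M}=\sqrt{\w\E}\sqrt{\w\M}$, with principal roots. For arguments $\phi,\psi\in[0,\pi]$ we have $\sin^2\frac12(\phi+\psi)\ge\sin\phi\sin\psi$. Hence $\Im(\w\sqrt{\E\M})\ge|\Im(\w\K)|$.

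With $n=n_+$, it follows that $\w n$ is a Herglotz function, that $n(iy)\to1$, and that $n(-\w^*)=n_-(\w)^*$. Therefore (\ref{goal}) becomes
\begin{equation}\label{goal2}
|n-\nu_+|\le\delta_+\ \mbox{ on }[a,b],\qquad |n-\nu_-|\le\delta_-\ \mbox{ on }[-b,-a].
\end{equation}
The Nevanlinna representation \cite{Donoghue} of $h=\w(n-n_0)$ is
\begin{equation}\label{nev}
h(\w)=\beta\w+\alpha+\int\left(\frac1{s-\w}-\frac s{1+s^2}\right)d\rho(s),
\end{equation}
with $\alpha$ real, $\rho\ge0$ and $\int d\rho/(1+s^2)<\infty$.

\paragraph{Media with arbitrary loss.}
We use $f^2$ as a dual function, in the manner that is standard for extremal problems in Hardy spaces \cite{Duren}. Suppose first that the integral in (\ref{nev}) is analytic in the closed upper half-plane, including infinity. On the rectangle consider
\[
\Psi(z)=hf^2-\w gf.
\]
Its only singularity is a simple pole at $i\pi$, with residue $-(\beta-\beta_*)\Omega|f(i\pi)|^2$. Integrate $\Psi\,dz$ counterclockwise around the rectangle, passing below $i\pi$ on a small semicircle, and take the imaginary part. The contributions are as follows.

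On the bottom and the top, $\w gf$ is real and $f^2dz=|f|^2|dz|$. These two parts contribute $\int|f|^2\,\Im h\,|dz|\ge0$. The semicircle contributes $\pi(\beta-\beta_*)\Omega|f(i\pi)|^2$ in the limit of zero radius. On the sides, (\ref{bc}) gives $\Psi=\w[(n-\nu_\pm)f^2+\delta_\pm|f|^2]$. The left side, where $\w<0$, is traversed downwards. Since the total is zero,
\begin{equation}\label{sumrule}
\pi\Omega|f(i\pi)|^2(\beta_*-\beta)\ge\sum_\pm\int_0^\pi|\w|\left\{\delta_\pm|f|^2+\Re\!\left[(n-\nu_\pm)f^2\right]\right\}_{z=\pm L+iy}dy.
\end{equation}

For a general $h$, truncate the measure to $|s|\le T$ and replace $\w$ by $\w+i\eta$ under the integral in (\ref{nev}). The modified function has the assumed regularity and the same $\beta$. It tends to $h$ uniformly on both bands as $\eta\to0$ and then $T\to\infty$, because $h$ is continuous up to the bands. So (\ref{sumrule}) holds for every passive medium.

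By (\ref{goal2}) the integrands in (\ref{sumrule}) are nonnegative, and $f(i\pi)\ne0$. Thus $\beta\le\beta_*$, which is (\ref{main}). If $\beta=\beta_*$, the integrands vanish. Then $n-\nu_\pm=-\delta_\pm f^*/f$ on the bands, and $n=n_{\rm opt}$ everywhere by analytic continuation. This completes the proof of (A).

\paragraph{Transparent media.}
If $n_\pm$ are real in the band, $\rho$ has no mass inside either band. We may assume that this holds in a neighbourhood of the closed bands, since otherwise we can shrink them and pass to the limit. Take again $a=1-\Delta$ and $b=1+\Delta$. For real $t$ write
\[
\Phi(s)=\frac{(s-t)^2}{(s^2-a^2)(s^2-b^2)}=\sum_{u=\pm a,\pm b}\frac{R_u}{s-u}.
\]
The behaviour at infinity gives $\sum R_u=0$ and $\sum uR_u=1$. Also $\Phi\ge0$ outside the bands. By (\ref{nev}),
\[
\sum_uuR_u\,[n(u)-n_0]=\beta+\int\Phi\,d\rho\ge\beta.
\]
Here $uR_u=(u-t)^2/(8\Delta)$ for $u=\pm b$, and $uR_u=-(u-t)^2/(8\Delta)$ for $u=\pm a$. Estimating the left side by (\ref{goal2}) gives
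\[
2\Delta\beta\le\db(1+\Delta^2+t^2)-2t(\K_0\Delta+d).
\]
The choice $t=(\K_0\Delta+d)/\db$ yields $2\Delta(\beta\db+\K_0d)\le p[1+\Delta^2(1-x)]$, which is (\ref{maintr}). This completes the proof of (B).

\paragraph{The least error.}
Let $n_0<1$ and $\delta_+=\delta_-=\delta$, so that $x=\K_0^2/\delta^2$. Each ratio in (\ref{Pi}) is positive and decreasing for $0\le x<C_0^2$. Therefore $\delta\,\Pi(\K_0^2/\delta^2)$ increases from $0$ to $\infty$ as $\delta$ increases from $\K_0/\cosh L$. By (A), the error of every passive medium is at least the unique root $\delta_*>\K_0/\cosh L$ of
\begin{equation}\label{deltastar}
\delta_*\,\Pi(\K_0^2/\delta_*^2)=(1-n_0)\Delta,
\end{equation}
and this value is attained if $\delta_*\le(1-n_0)/4$. For chiral nihility, (\ref{deltastar}) reads
\begin{equation}
\delta_*\sin\theta=\Delta\,\sn\!\left(\frac{2K(\Delta)}\pi\theta,\Delta\right),\qquad\cos\theta=\frac{\K_0}{\delta_*},
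\end{equation}
where $\theta$ is imaginary if $\K_0>\delta_*$. Since $\cosh L=(2/\Delta)[1+O(\Delta^2)]$, the estimate (\ref{Pibounds}) gives
\begin{equation}\label{narrow}
\delta_*=\frac\Delta2\left(\beta+\sqrt{\beta^2+\K_0^2}\right)\left[1+O(\Delta^2)\right].
\end{equation}
By (B), the corresponding limit for transparent media is
\begin{equation}\label{deltatr}
\delta_{\rm tr}=\frac\Delta{1+\Delta^2}\left(\beta+\sqrt{\beta^2+\K_0^2(1+\Delta^2)}\right),
\end{equation}
and it is attained if $\delta_{\rm tr}\le\beta/3$. In a narrow band, well-placed absorption thus halves the least error for every value of the chirality.

The same limits apply if the error is measured on the material parameters themselves, as the spectral norm $\|{\sf M}-{\sf M}_0\|$. Here ${\sf M}_0$ has $\E=\M=n_0$ and $\K=\K_0$, and transparency means that ${\sf M}$ is Hermitian. Indeed, put $n={\sf e}^\dagger{\sf M}{\sf e}$ with ${\sf e}=(1,-i)^T/\sqrt2$. By (\ref{passive}), $\w n$ is a Herglotz function, and the norm bound implies (\ref{goal2}). Conversely, for the media (\ref{medium}) the norm equals $\max_\pm|n_\pm-\nu_\pm|$. The lower bound also holds for a general $6\times6$ matrix obeying (\ref{passive}), with ${\sf e}=({\bf x}_0,-i{\bf x}_0)^T/\sqrt2$ and ${\bf x}_0$ a real unit vector. So anisotropy and nonreciprocity cannot reduce the error.

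For $\K_0=0$, formula (\ref{deltastar}) returns the value $\beta\Delta$ of \cite{LSS}. For $\K_0>0$ that value is still a lower bound, obtained by looking at $\E$ alone. It is strictly smaller than $\delta_*$, by a factor that is unbounded as $\K_0$ grows. For example, take $n_0=0$ and a 10\% band, $\Delta=0.05$, where the earlier bound is $0.05$. For the value $\K_0=0.7$ of the helix mixture in \cite{nihility}, (\ref{narrow}) and (\ref{deltatr}) give $\delta_*\approx0.056$ and $\delta_{\rm tr}\approx0.11$. For $\K_0=3$ they give $0.10$ and $0.21$. All four values lie in the ranges where the limits are attained.

\section{Waves in passive chiral nihility}

Let a passive medium have real indices near a frequency $\w_0$, with $n_\pm(\w_0)=n_0\pm\K_0$ and $n_0\ne1$. The group indices are $N_\pm=d(\w n_\pm)/d\w=c/v_\pm$. From (\ref{nev}),
\[
N_\pm-1=\int\frac{d\rho(s)}{(s\mp\w_0)^2},\qquad n_0-1=\int\frac{d\rho(s)}{(s-\w_0)(s+\w_0)}.
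\]
The second identity comes from subtracting the values of $h$ at $\pm\w_0$. It shows that $\rho\ne0$, so $N_\pm>1$. The Cauchy--Schwarz inequality then gives
\begin{equation}\label{group}
(N_+-1)(N_--1)\ge(1-n_0)^2.
\end{equation}
This is Loewner's two-point inequality \cite{Donoghue} applied at $\pm\w_0$. For $n_0=0$ it becomes
\begin{equation}\label{speed}
v_+>0,\qquad v_->0,\qquad v_++v_-\le c.
\end{equation}

The positivity assumed in \cite{nihility} therefore holds at every transparent nihility point. The wave with $n_-=-\K_0<0$ is always a backward wave. The general bound of \cite{Welters} limits each speed to $c$, whereas (\ref{speed}) limits their sum.

The inequality is sharp for every $\K_0$. For $|t|<\w_0$, the medium (\ref{medium}) built from
\[
\w n(\w)=\w+\K_0\w_0+t+\frac{\w_0^2-t^2}{t-\w}
\]
has $\E=\M=0$ and $\K=\K_0$ at $\w_0$, and its group velocities are $v_\pm=c(\w_0\mp t)/(2\w_0)$.

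\section{Wave reflection and refraction on an interface with the optimal medium}

The optimal media have $\E=\M$ at all frequencies. The fields ${\bf F}_\pm={\bf E}\pm i\eta_0{\bf H}$ then satisfy the uncoupled equations
\[
\nabla\times{\bf F}_\pm=\pm(\w/c)\,n_\pm{\bf F}_\pm,
\]
and their tangential components are continuous separately. This is the familiar conservation of helicity in dual media \cite{Corbaton}. Each polarization behaves as in a nonchiral medium with $\E=\M=n_\pm$. In particular, an interface with vacuum does not reflect at normal incidence anywhere in the band.

For chiral nihility, the tolerance discs around $\pm\K_0$ lie in opposite half-planes when $\delta<\K_0$. One wave is then forward and the other backward throughout the band, so the double refraction described in \cite{nihility} persists. Since $\Pi(1)=\pi/(2K(\Delta))$, the condition $\delta_*<\K_0$ is equivalent to
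\begin{equation}
\K_0>\frac2\pi\,\Delta K(\Delta).
\end{equation}
By Snell's law, $\sin\theta_\pm=\sin\theta_1/n_\pm$, the stability of the refraction angles is governed by the relative error $\delta/\K_0$. Strong chirality cannot make this error arbitrarily small. It always exceeds $1/\cosh L\approx\Delta/2$, and in a transparent medium it exceeds $\Delta/\sqrt{1+\Delta^2}$.

For $\K_0=1$ an ideal slab acts as free space for one polarization and as a Veselago lens for the other. In a narrow band, with tolerances of the order of $\Delta$, condition (\ref{main}) reduces to leading order to
\begin{equation}
\delta_+(\delta_--\Delta)\ge\Delta^2/4.
\end{equation}
Improving the slab for one polarization thus has a definite cost for the other. With equal tolerances the best error is $(1+\sqrt2)\Delta/2$.

\section{Concluding remarks}

We have found the least error with which a passive medium can approximate chiral nihility over a band, both with and without absorption in the band. The limit with absorption extends the sharp nonchiral result of \cite{LSS} to any prescribed chirality and to separate tolerances for the two polarizations. The optimal media are explicit and are impedance matched to vacuum.

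The lower bounds (\ref{deltastar}) and (\ref{deltatr}) hold for all bandwidths. For chiral nihility we have proved that they are attained for errors up to $1/4$ and $1/3$ respectively, and we do not claim attainment for larger errors. The optimum is taken over all local constitutive laws obeying (\ref{passive}). We have not designed a particular geometry of inclusions that realizes (\ref{optimal}).

\end{document}
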